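\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypotheses}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Uniform convergence for Kolmogorov equations]{Uniform convergence of solutions to nonautonomous Kolmogorov equations and the critical confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear parabolic equations on $\Rd$ with unbounded, time dependent coefficients. We first show that the tightness of an evolution system of measures already forces the solutions to converge to constants, at a rate independent of the initial time. We then ask when the convergence is exponential in the operator norm of $L^p$. For diffusion matrices independent of $x$ and drifts with $\nabla_xb\le r_0$, the critical size of the inward drift turns out to be $\frac{r_0}{2}|x|\log\log|x|/\log|x|$. Both the order of growth and the constant $r_0/2$ are optimal.
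\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of the solutions to
\begin{equation}\label{eq:cp}
D_tu=\cA(t)u:={\rm Tr}(Q(t,x)D^2_xu)+\langle b(t,x),\nabla_xu\rangle,\quad t>s,\qquad u(s,\cdot)=f,
\end{equation}
on $\Rd$. The coefficients may be unbounded in $x$, and no periodicity in $t$ is assumed. We prove convergence to constants under one global assumption, namely tightness, and we determine how strongly the drift must point inwards for the convergence to take place in operator norm.

Write $u(t,\cdot)=G(t,s)f$. An evolution system of measures is a family $\{\mu_t:t\ge0\}$ of probability measures on $\Rd$ such that
\begin{equation}\label{eq:inv}
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s=:m_s(f),\qquad t\ge s\ge0,\ f\in C_b(\Rd).
\end{equation}
It is tight if $\sup_t\mu_t(\Rd\setminus B_R)\to0$ as $R\to+\infty$. Such a system is the substitute for the invariant measure of an autonomous equation, and $G(t,s)$ acts as a contraction from $L^p(\Rd,\mu_s)$ to $L^p(\Rd,\mu_t)$. The basic theory is due to Kunze, Lorenzi and Lunardi \cite{KLL}.

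Our starting point is the main result of Lorenzi, Lunardi and Schnaubelt \cite[Theorem~3.2]{LLS}. It states that $\|G(t,s)f-m_s(f)\|_{L^p(\Rd,\mu_t)}\to0$ for each fixed $s$ and $f\in L^p(\Rd,\mu_s)$, and that the convergence is locally uniform if $f\in C_b(\Rd)$. No rate is given. Besides local bounds on the coefficients, the assumptions are uniform ellipticity, a Lyapunov function $V$ with $\cA(t)V\le a-\kappa V$, a growth condition on the coefficients, a bound on $\nabla_xQ$, and
\begin{equation}\label{eq:r0}
\langle\nabla_xb(t,x)\xi,\xi\rangle\le r_0|\xi|^2,\qquad t\ge0,\ x,\xi\in\Rd.
\end{equation}
Exponential rates in weighted total variation have since been obtained from time dependent versions of Harris' theorem by Feng, Qu and Zhao \cite{FQZ}; see also \cite{BKRS,LiuLu}. This approach rests on a Lyapunov function and concerns data dominated by it. It does not give the estimate
\begin{equation}\label{eq:goal}
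\|G(t,s)f-m_s(f)\|_{L^p(\Rd,\mu_t)}\le Ce^{-\omega(t-s)}\|f\|_{L^p(\Rd,\mu_s)},\qquad t\ge s\ge0,
\end{equation}
with $\omega>0$. For nonreversible Markov chains the two properties are known to differ \cite{KM}.

Angiuli, Lorenzi and Lunardi \cite{ALL} proved \eqref{eq:goal}, together with Poincar\'e and logarithmic Sobolev inequalities for $\mu_t$, when $Q$ is independent of $x$ and $r_0<0$. Monmarch\'e, Ren and Wang \cite[Theorems~1.3 and 1.4]{MRW} obtained time-uniform logarithmic Sobolev inequalities for solutions of Fokker--Planck equations with $Q=\sigma^2I$ and a drift which is strictly dissipative only at infinity. They need either that $\sigma$ is large or that the drift is a suitable perturbation of an autonomous one. For autonomous equations, results without a condition on $\sigma$ are found in \cite{HKR,Wa11,Wa20}, where the drift is dissipative at large distances or the invariant measure has Gaussian moments.

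Our first result, Theorem~\ref{thm:tight}, removes from the theorem of \cite{LLS} the Lyapunov function, the growth condition and all assumptions on derivatives of the coefficients. Whenever a tight evolution system exists, $G(t,s)-m_s$ tends to $0$ in the operator norm from $L^q(\Rd,\mu_s)$ to $L^p(\Rd,\mu_t)$ for all $q>p$, with a bound depending only on $t-s$. Locally uniform convergence holds for every $f\in L^1(\Rd,\mu_s)$.

Our main result, Theorem~\ref{thm:main}, deals with $q=p$. Let $Q$ be bounded, uniformly elliptic and Lipschitz continuous in $x$, and let \eqref{eq:r0} hold with some $r_0\ge0$. We prove \eqref{eq:goal} for all $p\in(1,+\infty)$, and a Poincar\'e inequality uniform in time, if $\langle b(t,x),x\rangle\le-\kappa|x|^2$ for some $\kappa>0$ and large $|x|$. If $Q$ is independent of $x$, a sublinear drift is enough: we only need
\begin{equation}\label{eq:kappa}
\kappa_*(b):=\liminf_{|x|\to+\infty}\ \inf_{t\ge0}\ \frac{-\langle b(t,x),x\rangle}{|x|^2}\,\frac{\log|x|}{\log\log|x|}\ >\ \frac{r_0}{2}.
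\end{equation}
This condition is sharp for every $r_0>0$. In Theorem~\ref{thm:ex} we construct an operator on $\R$ with $\kappa_*(b)=r_0/2$ which satisfies all assumptions of \cite{LLS}, but for which the norm of $G(t,s)-m_s$ from $L^p(\R,\mu_s)$ to $L^p(\R,\mu_t)$ is at least $1$ for all $t\ge s$. Thus the strong convergence in \cite{LLS} cannot in general be improved to norm convergence. For reversible autonomous equations, in contrast, a Lyapunov function implies a spectral gap \cite{BCG}. To our knowledge, the threshold \eqref{eq:kappa} has not been observed before. Under linear confinement and for $Q$ independent of $x$, we also obtain a uniform logarithmic Sobolev inequality for $\mu_t$ without the largeness condition on the diffusion used in \cite{MRW}, see Corollary~\ref{cor:lsi}.

The proof of Theorem~\ref{thm:tight} is a Doeblin-type argument based on the Harnack inequality of Krylov and Safonov. The resulting bound has the form familiar from the weak Poincar\'e inequalities of R\"ockner and Wang \cite{RW}. For Theorem~\ref{thm:main} we use Wang's Harnack inequality, which is the classical route to hyperboundedness in the presence of Gaussian moments \cite{Wa11}. Condition \eqref{eq:kappa} provides no such moments. Instead, we compute in Lemma~\ref{lem:spread} how long $G(t,s)$ needs to flatten a function of mass $e^{-L}$. This time is of order $\log L$, and the constant $r_0/2$ arises when it is compared with the growth $e^{r_0(t-s)}$ of gradients. The remaining tools are standard: the Bakry--\'Emery entropy computation, Maz'ya's dyadic truncation (see \cite{BGL} for both), and the fact that $L^2$-decay and a gradient bound imply a Poincar\'e inequality (see \cite{Mon}).

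\subsection*{Notation}
We put $\R_+=[0,+\infty)$ and denote by $B_R$ the open ball of radius $R$ about the origin. The norm of $L^p(\Rd,\mu_t)$ is written $\|\cdot\|_{p,t}$, and $\one_E$ is the indicator function of $E$. The subscript $b$ means that a function and its indicated derivatives are bounded. The letter $C$ stands for positive constants which may change from line to line.

\section{Assumptions and background material}

The following conditions are in force in the whole paper.

\begin{hyp}\label{hyp1}
\begin{enumerate}[\rm (i)]
\item The matrix $Q$ is symmetric, and the entries of $Q$ and $b$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(\R_+\times\Rd)$ for some $\alpha\in(0,1)$.
\item For every $R>0$ there is $M_R\ge1$ such that $M_R^{-1}I\le Q(t,x)\le M_RI$ and $|b(t,x)|\le M_R$ for all $t\ge0$ and $x\in B_R$.
\end{enumerate}
\end{hyp}

\begin{remark}
These conditions follow from Hypotheses~2.1 of \cite{LLS}. Only the bound on $b$ needs an argument, since \cite{LLS} assumes a time-uniform bound in $L^p(B_R)$. By \eqref{eq:r0} we have $\langle b(t,x),\xi\rangle\le\langle b(t,x-\xi),\xi\rangle+r_0|\xi|^2$. Averaging over $\xi$ in the ball of radius $1/2$ about an arbitrary unit vector, we find $|b(t,x)|\le C(\|b(t,\cdot)\|_{L^1(B_{|x|+2})}+|r_0|)$.
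\end{remark}

We define $G(t,s)$ as the increasing limit of the evolution operators of \eqref{eq:cp} on $B_n$ with Dirichlet conditions, see \cite{Fr,KLL}. It is given by a sub-Markovian kernel and satisfies $G(t,r)G(r,s)=G(t,s)$. For a bounded Borel function $f$, the map $G(\cdot,s)f$ is a classical solution of the equation for $t>s$, and it is continuous up to $t=s$ if $f$ is continuous. Moreover, $G(t,s)f(x)=\E f(X^{t,x}_{t-s})$, where $X=X^{t,x}$ is the weak solution of
\begin{equation}\label{eq:sde}
dX_\tau=b(t-\tau,X_\tau)\,d\tau+\sqrt{2Q(t-\tau,X_\tau)}\,dW_\tau,\qquad X_0=x,\quad 0\le\tau\le t,
\end{equation}
and exploded paths do not contribute, see \cite[Chapter~10]{SV}.

\begin{prop}\label{prop:basic}
Let $\{\mu_t:t\ge0\}$ be an evolution system of measures.
\begin{enumerate}[\rm (i)]
\item We have $G(t,s)1=1$ and $\|G(t,s)f\|_{p,t}\le\|f\|_{p,s}$ for $p\in[1,+\infty]$.
\item For each $R>0$ there is $H_R\ge1$, depending only on $d$, $R$ and $M_{R+1}$, such that
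\begin{equation}\label{eq:KS}
\sup_{B_R}G(s+1,s)f\le H_R\inf_{B_R}G(s+2,s)f
\end{equation}
for all $s\ge0$ and all Borel functions $f\ge0$.
\item Let $f\in C_b(\Rd)$, $u(r)=G(r,s)f$, and let $\Psi$ be convex and $C^2$ on a compact interval containing the range of $f$. Then
\begin{equation}\label{eq:diss}
m_s(\Psi(f))-m_t(\Psi(u(t)))=\int_s^tm_r\big(\Psi''(u(r))\langle Q(r,\cdot)\nabla u(r),\nabla u(r)\rangle\big)\,dr.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) The solution $v=1-G(\cdot,s)1$ is nonnegative and $m_t(v(t))=0$. So $v(t)$ has a zero for each $t>s$, and $v=0$ by the strong maximum principle. Identity \eqref{eq:inv} extends to nonnegative Borel functions, and Jensen's inequality gives the contractivity.

(ii) For bounded $f$ this is the Harnack inequality of \cite{KS} for the nonnegative solution $G(\cdot,s)f$ on $(s,s+3)\times B_{R+1}$. The general case follows by monotone convergence.

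(iii) The process $u(t-\tau,X^{t,x}_\tau)$, $0\le\tau\le t-s$, is a bounded continuous martingale. It\^o's formula, localization and monotone convergence yield
\[
G(t,s)\Psi(f)-\Psi(u(t))=\int_s^tG(t,r)\big(\Psi''(u(r))\langle Q(r,\cdot)\nabla u(r),\nabla u(r)\rangle\big)\,dr.
\]
It remains to integrate with respect to $\mu_t$.
\end{proof}

We also need the existence result \cite[Theorem~5.4]{KLL}.

\begin{prop}\label{prop:lyap}
Assume that $Q\ge\eta_0I$ for some $\eta_0>0$, and that a positive function $V\in C^2(\Rd)$ tends to $+\infty$ at infinity and satisfies $\cA(t)V\le a-V$ for some $a>0$ and all $t\ge0$. Then there is an evolution system of measures with $\sup_tm_t(V)<+\infty$. In particular, it is tight.
\end{prop}

\section{Asymptotic behaviour under tightness}

In this section we only assume that a tight evolution system $\{\mu_t:t\ge0\}$ is given. Put $\ep(R)=\sup_t\mu_t(\Rd\setminus B_R)$, fix $R_0$ with $\ep(R_0)\le1/2$, and define
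\[
\gamma(\tau)=\inf_{R\ge R_0}\Big\{4\ep(R)+2\Big(1-\frac1{2H_R}\Big)^{\lfloor\tau/2\rfloor}\Big\},\qquad\tau\ge0.
\]
The function $\gamma$ is positive and tends to $0$ as $\tau\to+\infty$.

\begin{lemma}\label{lem:L1}
For bounded Borel $f$ and $t\ge s\ge0$ we have
\[
\|G(t,s)f-m_s(f)\|_{1,t}\le\gamma(t-s)\sup|f|.
\]
\end{lemma}

\begin{proof}
Let $|f|\le1$ and $R\ge R_0$. Set $u(t)=G(t,s)f-m_s(f)$ and $a(t)=\|u(t)\|_{1,t}$. The function $a$ is nonincreasing, and $a(s)\le2$. Fix $t\ge s$ and let $v_\pm(r)=G(r,t)u(t)^\pm$ be the solutions starting from the positive and negative parts of $u(t)$. Since $m_t(u(t))=0$, we have $m_r(v_\pm(r))=a(t)/2$ for $r\ge t$. Moreover $0\le v_\pm\le2$, so that $\sup_{B_R}v_\pm(t+1)\ge a(t)/2-2\ep(R)$. By \eqref{eq:KS},
\[
v_\pm(t+2)\ge\frac{a(t)-4\ep(R)}{2H_R}\qquad\text{in }B_R.
\]
Using $|v_+-v_-|=v_++v_--2\min\{v_+,v_-\}$ and $\mu_{t+2}(B_R)\ge1/2$, we obtain
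\[
a(t+2)\le a(t)-\frac{a(t)-4\ep(R)}{2H_R}.
\]
(This is trivial if $a(t)\le4\ep(R)$.) Hence $a(t+2)-4\ep(R)\le(1-\frac1{2H_R})(a(t)-4\ep(R))$, and the lemma follows by iteration.
\end{proof}

\begin{theorem}\label{thm:tight}
Let Hypotheses~\ref{hyp1} hold and let $\{\mu_t:t\ge0\}$ be a tight evolution system of measures.
\begin{enumerate}[\rm (i)]
\item For $1\le p<q\le+\infty$, $t\ge s\ge0$ and $f\in L^q(\Rd,\mu_s)$,
\[
\|G(t,s)f-m_s(f)\|_{p,t}\le4\gamma(t-s)^{\frac1p-\frac1q}\|f\|_{q,s}.
\]
\item For $p\in[1,+\infty)$ and $f\in L^p(\Rd,\mu_s)$, we have $\|G(t,s)f-m_s(f)\|_{p,t}\to0$ as $t\to+\infty$.
\item For $R\ge R_0$, $t\ge s\ge0$ and $f\in L^1(\Rd,\mu_s)$,
\[
\sup_{B_R}|G(t+1,s)f-m_s(f)|\le2H_R\|G(t,s)f-m_s(f)\|_{1,t}.
\]
In particular, $G(t,s)f\to m_s(f)$ locally uniformly for every such $f$, and the kernels of $G(s+\tau,s)$ approach $\mu_s$ in total variation as $\tau\to+\infty$, uniformly for $s\ge0$ and $x\in B_R$.
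\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $\gamma=\gamma(t-s)$. If $|g|\le N$, then Lemma~\ref{lem:L1} and the bound $|G(t,s)g-m_s(g)|\le2N$ give $\|G(t,s)g-m_s(g)\|_{p,t}\le2N\gamma^{1/p}$. This settles the case $q=+\infty$. For finite $q$ and $\|f\|_{q,s}\le1$ we take $g=f\one_{\{|f|\le N\}}$. Then $\|f-g\|_{p,s}\le N^{1-q/p}$, and thus
\[
\|G(t,s)f-m_s(f)\|_{p,t}\le2N\gamma^{1/p}+2N^{1-q/p}.
\]
We choose $N=\gamma^{-1/q}$.

(ii) This follows from (i), contractivity and the density of bounded functions.

(iii) For Borel $g\ge0$, inequality \eqref{eq:KS} and $\mu_{t+2}(B_R)\ge1/2$ imply
\[
\sup_{B_R}G(t+1,t)g\le2H_R\,m_{t+2}(G(t+2,t)g)=2H_R\,m_t(g).
\]
In particular, $G(t+1,t)$ is defined pointwise on $L^1(\Rd,\mu_t)$. We apply this bound to $g=|G(t,s)f-m_s(f)|$. The last assertions follow from (ii) and Lemma~\ref{lem:L1}.
\end{proof}

\begin{cor}\label{cor:unique}
Under Hypotheses~\ref{hyp1} there is at most one tight evolution system of measures.
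\end{cor}

\begin{proof}
Any such system satisfies $m_s(f)=\lim_{t\to+\infty}G(t,s)f(0)$ for $f\in C_b(\Rd)$.
\end{proof}

\section{Convergence in operator norm}

We now add the following conditions.

\begin{hyp}\label{hyp2}
\begin{enumerate}[\rm (i)]
\item There are $\eta_0,\Lambda,c_0>0$ such that $\eta_0I\le Q(t,x)\le\Lambda I$ and $|Q(t,x)-Q(t,y)|\le c_0|x-y|$ for all $t\ge0$ and $x,y\in\Rd$.
\item The derivative $\nabla_xb$ is continuous on $\R_+\times\Rd$ and satisfies \eqref{eq:r0} for some $r_0\ge0$.
\item There are $\kappa>0$ and $R_1\ge e^e$ such that
\[
\langle b(t,x),x\rangle\le-\kappa\frac{|x|^2}{\ell(|x|)},\qquad t\ge0,\ |x|\ge R_1,
\]
where one of the following holds:
\begin{itemize}
\item[(A)] $\ell\equiv1$;
\item[(B)] $\ell(r)=\log r/\log\log r$, $\kappa>r_0/2$, and $Q$ does not depend on $x$.
\end{itemize}
\end{enumerate}
\end{hyp}

The condition on $b$ in case (B) is equivalent to \eqref{eq:kappa}. In both cases $\ell$ is nondecreasing and $\ell\ge1$ on $[R_1,+\infty)$.

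\begin{prop}\label{prop:tools}
Let Hypotheses~\ref{hyp2} hold.
\begin{enumerate}[\rm (i)]
\item There is exactly one tight evolution system of measures. With $\delta=\kappa/(4\Lambda)$, it satisfies $\mu_t(\Rd\setminus B_R)\le Ce^{-\delta R^2/\ell(R)}$ for all $t\ge0$ and all large $R$.
\item There is $K\ge0$ such that, for $f\in C_b^1(\Rd)$ and $t\ge s\ge0$,
\begin{equation}\label{eq:grad2}
|\nabla G(t,s)f|^2\le e^{K(t-s)}G(t,s)(|\nabla f|^2).
\end{equation}
If $Q$ does not depend on $x$, then also
\begin{equation}\label{eq:grad1}
|\nabla G(t,s)f|\le e^{r_0(t-s)}G(t,s)|\nabla f|.
\end{equation}
\item There are $p_0>1$ and $C_1\ge1$ such that, for $s\ge0$, $x\in\Rd$ and Borel $f$ with $0\le f\le1$,
\begin{equation}\label{eq:point}
(G(s+1,s)f(x))^{p_0}\le C_1e^{C_1|x|^2}m_s(f).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\psi(r)=r^2/\ell(r)$. As $r\to+\infty$ we have $\psi'(r)=(2+o(1))r/\ell(r)$ and $\psi''(r)=O(1)$. Choose a positive $V\in C^2(\Rd)$ with $V(x)=e^{\delta\psi(|x|)}$ for large $|x|$. Then, uniformly in $t$,
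\[
\frac{\cA(t)V(x)}{V(x)}\le\big(4\Lambda\delta^2-2\kappa\delta+o(1)\big)\frac{|x|^2}{\ell(|x|)^2}\longrightarrow-\infty\qquad\text{as }|x|\to+\infty.
\]
Hence $\cA(t)V\le a-V$ for some $a>0$. We conclude by Proposition~\ref{prop:lyap}, Markov's inequality and Corollary~\ref{cor:unique}. Observe that the condition $\kappa>r_0/2$ was not used here.

(ii) These estimates are well known, cf.\ \cite[Theorem~4.5]{KLL}, and we recall the argument. The matrix $\sqrt{2Q}$ is Lipschitz continuous in $x$. Let $X$ and $Y$ solve \eqref{eq:sde} with the same Brownian motion and initial values $x$ and $y$. It\^o's formula and \eqref{eq:r0} give $\E|X_\tau-Y_\tau|^2\le e^{K\tau}|x-y|^2$. If $Q$ is independent of $x$, then even $|X_\tau-Y_\tau|\le e^{r_0\tau}|x-y|$ almost surely. Take expectations in
\[
|f(X_\tau)-f(Y_\tau)|\le|X_\tau-Y_\tau|\int_0^1|\nabla f(X_\tau+\theta(Y_\tau-X_\tau))|\,d\theta
\]
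with $\tau=t-s$, using the Cauchy--Schwarz inequality in the first case. Then divide by $|x-y|$ and let $y\to x$.

(iii) We use \cite[Theorem~1.1(2)]{Wa11} in the following form. Consider a nonexplosive equation $dX=\sigma(\tau,X)\,dW+\beta(\tau,X)\,d\tau$ on $[0,1]$, whose coefficients are locally Lipschitz in $x$, uniformly in $\tau$. Assume that $\sigma$ is bounded, that $\sigma^*\sigma$ is uniformly positive definite, and that
\[
\|\sigma(\tau,x)-\sigma(\tau,y)\|_{\rm HS}^2+2\langle\beta(\tau,x)-\beta(\tau,y),x-y\rangle\le K|x-y|^2.
\]
Then there are $p_0>1$ and $C>0$, depending only on these three bounds, such that $(\E f(X^x_1))^{p_0}\le e^{C|x-y|^2}\E f^{p_0}(X^y_1)$ for bounded Borel $f\ge0$. This applies to \eqref{eq:sde} with $t=s+1$, with constants independent of $s$. Since $f^{p_0}\le f$, we get
\[
(G(s+1,s)f(x))^{p_0}\le e^{2C|x|^2+2C|y|^2}G(s+1,s)f(y).
\]
We integrate over $y\in B_{R_0}$ with respect to $\mu_{s+1}$, where $\inf_t\mu_t(B_{R_0})\ge1/2$, and use \eqref{eq:inv}.
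\end{proof}

The next lemma is the central step. We fix $0<\kappa_1<\kappa_2<\kappa$, with $\kappa_1>r_0/2$ in case (B), and put
\[
\ell_L=1\ \text{ in case (A)},\qquad\ell_L=\frac{\log L}{2\log\log L}\ \text{ in case (B)}.
\]

\begin{lemma}\label{lem:spread}
There are $c\in(0,1)$, $L_0\ge1$ and times $T_L>0$, $L\ge L_0$, with the following property. If $s\ge0$, $L\ge L_0$, and $f$ is a Borel function with $0\le f\le1$ and $m_s(f)\le e^{-L}$, then
\begin{equation}\label{eq:spread}
\mu_{s+T_L}\big(\{G(s+T_L,s)f>e^{-cL/\ell_L}\}\big)\le e^{-2L}.
\end{equation}
In case {\rm (A)}, $T_L=T$ is independent of $L$. In case {\rm (B)},
\[
T_L=(1+o(1))\frac{\log L}{4\kappa_1}\qquad\text{as }L\to+\infty.
\]
\end{lemma}

\begin{proof}
Throughout, $L$ is large and all constants are independent of $L$, $s$ and $f$. Let $A=\max\{1,3/\delta\}$ and define two radii by
\[
r^2=\frac{L}{2C_1},\qquad R^2=AL\ell_L.
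\]
Both $\ell(R)/\ell_L$ and $\ell(2R)/\ell_L$ tend to $1$ as $L\to+\infty$. Proposition~\ref{prop:tools}(i) and (iii) therefore give
\begin{equation}\label{eq:radii}
\sup_{t\ge0}\mu_t(\Rd\setminus B_R)\le e^{-2L},\qquad G(s+1,s)f\le C_1e^{-L/(2p_0)}\ \text{ in }B_r.
\end{equation}
Also, by Hypotheses~\ref{hyp1}(ii) and \ref{hyp2}(iii), there is a constant $C_0$ with
\begin{equation}\label{eq:lin}
\langle b(t,x),x\rangle\le C_0-\frac{\kappa_2}{\ell_L}|x|^2,\qquad t\ge0,\ |x|\le2R.
\end{equation}

We estimate the time needed to pass from $B_R$ to $B_r$. Set
\[
\lambda=\frac{\kappa_1}{\ell_L},\qquad\theta_0=\frac{\kappa_2-\kappa_1}{2\Lambda\ell_L},\qquad S=\frac1{2\lambda}\log\frac{2R^2}{r^2},\qquad\theta(\tau)=\theta_0e^{2\lambda(\tau-S)},
\]
and let $t=s+1+S$ and $w(\tau,x)=e^{\theta(\tau)|x|^2}$. For $0\le\tau\le S$ and $|x|\le2R$, \eqref{eq:lin} yields
\[
\frac{D_\tau w+\cA(t-\tau)w}{w}\le2\theta(d\Lambda+C_0)+2\theta|x|^2\Big(\lambda+2\Lambda\theta_0-\frac{\kappa_2}{\ell_L}\Big)=2\theta(d\Lambda+C_0).
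\]
Note that $\int_0^S\theta\,d\tau\le\theta_0/(2\lambda)$, which is independent of $L$, and that $\theta(0)R^2=\theta_0r^2/2$. Let $x\in B_R$ and $X=X^{t,x}$, and let $\tau^*$ be the minimum of $S$ and the exit time of $X$ from $B_{2R}$. By It\^o's formula,
\[
\E\,w(\tau^*,X_{\tau^*})\le Cw(0,x)\le Ce^{\theta_0r^2/2}.
\]
If $X$ leaves $B_{2R}$ by time $S$, then $w(\tau^*,X_{\tau^*})\ge e^{4\theta(0)R^2}=e^{2\theta_0r^2}$. If it does not and $|X_S|\ge r$, then $w(\tau^*,X_{\tau^*})\ge e^{\theta_0r^2}$. Consequently $\mathbb P(|X_S|\ge r)\le Ce^{-\theta_0r^2/2}$. With \eqref{eq:radii} we arrive at
\[
G(t,s)f(x)=\E\,(G(s+1,s)f)(X_S)\le C_1e^{-L/(2p_0)}+Ce^{-\theta_0r^2/2},\qquad x\in B_R.
\]
Since $\theta_0r^2$ is a fixed positive multiple of $L/\ell_L$, the right-hand side is at most $e^{-cL/\ell_L}$ for some $c\in(0,1)$ and all large $L$. The first part of \eqref{eq:radii} now gives \eqref{eq:spread} with
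\[
T_L=1+S=1+\frac{\ell_L}{2\kappa_1}\log(4AC_1\ell_L).
\]
In case (B) we have $\ell_L\log\ell_L=(\frac12+o(1))\log L$, and the proof is complete.
\end{proof}

We deduce two uniform integrability properties.

\begin{lemma}\label{lem:ui}
Let $s\ge0$ and $\|f\|_{2,s}=1$, and put $k_0=\lceil L_0\rceil$. The constants below do not depend on $s$ and $f$.
\begin{enumerate}[\rm (i)]
\item In case {\rm (A)} we have $\|G(s+T,s)(f\one_{\{|f|>2^j\}})\|_{2,s+T}\le C2^{-cj}$ for all integers $j\ge k_0$.
\item Let $Q$ be independent of $x$. There is a nonincreasing positive sequence $\beta_k\to0$ such that, if $f\in C_b^1(\Rd)$, then
\begin{equation}\label{eq:levels}
\sum_{k\ge k_0}\frac{4^k}{\beta_k}\,\mu_s(\{|f|\ge2^{k+1}\})\le\frac43+4\,m_s(|\nabla f|^2).
\end{equation}
In case {\rm (A)} one can take $\beta_k=C/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $E_k=\{2^k<|f|\le2^{k+1}\}$ satisfies $\mu_s(E_k)\le4^{-k}$. Let $k\ge k_0$ and $u=G(s+T,s)\one_{E_k}$. By \eqref{eq:spread} with $L=k\log4$,
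\[
\|u\|_{2,s+T}^2\le e^{-cL}m_{s+T}(u)+e^{-2L}\le2\cdot4^{-(1+c)k}.
\]
Since $|f|\one_{\{|f|>2^j\}}\le\sum_{k\ge j}2^{k+1}\one_{E_k}$, the claim follows by summation.

(ii) Consider first $g\in C_b^1(\Rd)$ with $0\le g\le1$ and $m_s(g^2)=e^{-L}$, where $L\ge L_0$. Let $u(r)=G(r,s)(g^2)$, $t=s+T_L$ and $\Psi(y)=y\log y$. Estimate \eqref{eq:grad1} and the Cauchy--Schwarz inequality give
\[
|\nabla u(r)|^2\le4e^{2r_0(r-s)}u(r)\,G(r,s)(|\nabla g|^2).
\]
We apply \eqref{eq:diss} to $g^2+\ep$ and let $\ep\to0^+$. This leads to
\[
m_s(\Psi(g^2))-m_t(\Psi(u(t)))\le4\Lambda T_Le^{2r_0T_L}m_s(|\nabla g|^2).
\]
Here $m_s(\Psi(g^2))\ge-\mu_s(\{g>0\})$. Since $0\le u\le1$ and $m_t(u(t))=e^{-L}$, Lemma~\ref{lem:spread} shows that
\[
-m_t(\Psi(u(t)))\ge\frac{cL}{\ell_L}\big(e^{-L}-e^{-2L}\big)\ge\frac{cL}{2\ell_L}\,m_s(g^2).
\]
Therefore
\begin{equation}\label{eq:small}
m_s(g^2)\le\beta(L)\big(\mu_s(\{g>0\})+m_s(|\nabla g|^2)\big),
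\end{equation}
where $\beta(L)=\frac{2\ell_L}{cL}(1+4\Lambda T_Le^{2r_0T_L})$. In case (A) we have $\beta(L)=C/L$. In case (B),
\[
\beta(L)=L^{\frac{r_0}{2\kappa_1}-1+o(1)}\longrightarrow0\qquad\text{as }L\to+\infty,
\]
because $\kappa_1>r_0/2$. We set $\beta_k=\sup_{L\ge k}\beta(L)$.

Choose $\chi\in C^1(\R)$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,+\infty)$ and $0\le\chi'\le2$. The function $g_k=\chi(2^{-k}|f|)$ belongs to $C_b^1(\Rd)$, and $m_s(g_k^2)\le4^{-k}\le e^{-k}$. For $k\ge k_0$, \eqref{eq:small} thus gives
\[
\frac{4^k}{\beta_k}\,\mu_s(\{|f|\ge2^{k+1}\})\le4^k\mu_s(\{|f|>2^k\})+4\,m_s(|\nabla f|^2\one_{E_k}),
\]
which is trivially true if $m_s(g_k^2)=0$. We sum over $k$ and use $\sum_{k:\,2^k<|f|}4^k\le\frac43f^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let Hypotheses~\ref{hyp1} and \ref{hyp2} hold, and let $\{\mu_t:t\ge0\}$ be the tight evolution system of measures. There is $C_P>0$ such that the following assertions hold.
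\begin{enumerate}[\rm (i)]
\item For all $s\ge0$ and $f\in C^1_b(\Rd)$,
\[
\|f-m_s(f)\|_{2,s}^2\le C_P\,m_s(|\nabla f|^2).
\]
\item For all $p\in(1,+\infty)$, $t\ge s\ge0$ and $f\in L^p(\Rd,\mu_s)$,
\[
\|G(t,s)f-m_s(f)\|_{p,t}\le2e^{-\omega_p(t-s)}\|f\|_{p,s},\qquad\omega_p=\frac{2\eta_0}{C_P}\min\Big\{\frac1p,1-\frac1p\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $m_s(f)=0$ and $\|f\|_{2,s}=1$. We have to bound $m_s(|\nabla f|^2)$ from below, and so we may assume that it is at most $1$. Split $f=f_1+f_2$ with $f_2=f\one_{\{|f|>2^{j+1}\}}$. We claim that there are $j$ and $\tau_0$, independent of $s$ and $f$, with
\begin{equation}\label{eq:f2}
\|G(s+\tau,s)f_2\|_{2,s+\tau}\le\tfrac14\qquad\text{for all }\tau\ge\tau_0.
\end{equation}
In case (A) this follows from Lemma~\ref{lem:ui}(i) and contractivity. In case (B), \eqref{eq:levels} yields
\[
\|f_2\|_{2,s}^2\le\sum_{k\ge j}4^{k+2}\mu_s(\{|f|\ge2^{k+1}\})\le16\Big(\frac43+4\Big)\beta_j,
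\]
and \eqref{eq:f2} holds for large $j$ with $\tau_0=0$.

We fix such a $j$, and then $\tau\ge\tau_0$ with $2^{j+3}\gamma(\tau)^{1/2}\le1/4$. Let $t=s+\tau$. Subtracting the mean does not increase an $L^2$-norm. Hence Theorem~\ref{thm:tight}(i), with $p=2$ and $q=+\infty$, and \eqref{eq:f2} imply
\[
\|G(t,s)f\|_{2,t}\le\|G(t,s)f_1-m_s(f_1)\|_{2,t}+\|G(t,s)f_2-m_s(f_2)\|_{2,t}\le\tfrac12.
\]
By \eqref{eq:diss} with $\Psi(y)=y^2$ and \eqref{eq:grad2},
\[
\tfrac34\le\|f\|_{2,s}^2-\|G(t,s)f\|_{2,t}^2\le2\Lambda\tau e^{K\tau}m_s(|\nabla f|^2).
\]
Assertion (i) follows with $C_P=\max\{1,\frac83\Lambda\tau e^{K\tau}\}$.

(ii) Let $f\in C_b^1(\Rd)$ and $y(t)=\|G(t,s)f-m_s(f)\|_{2,t}^2$. By \eqref{eq:grad2}, $G(t,s)f$ belongs to $C_b^1(\Rd)$. Identity \eqref{eq:diss} and part (i) show that $y$ is locally absolutely continuous with $y'\le-2\eta_0C_P^{-1}y$. By density, the norm of $G(t,s)-m_s$ from $L^2(\Rd,\mu_s)$ to $L^2(\Rd,\mu_t)$ is at most $e^{-\eta_0(t-s)/C_P}$. For $p=1$ and $p=+\infty$ the corresponding norms are at most $2$, and the Riesz--Thorin theorem completes the proof.
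\end{proof}

By Theorem~\ref{thm:tight}(iii), the locally uniform convergence is then also exponential for all $f\in L^p(\Rd,\mu_s)$ with $p>1$.

\begin{cor}\label{cor:lsi}
Assume that case {\rm (A)} of Hypotheses~\ref{hyp2} holds and that $Q$ does not depend on $x$. Then there is $C>0$ such that
\[
m_s(f^2\log f^2)\le C\,m_s(|\nabla f|^2)
\]
for all $s\ge0$ and $f\in C_b^1(\Rd)$ with $\|f\|_{2,s}=1$.
\end{cor}

\begin{proof}
From \eqref{eq:levels} with $\beta_k=C/k$ we obtain
\[
m_s(f^2\log f^2)\le C+C\sum_{k\ge k_0}k4^k\mu_s(\{|f|\ge2^{k+1}\})\le C+C\,m_s(|\nabla f|^2).
\]
Such a defective inequality and a Poincar\'e inequality together imply the asserted one, with a constant depending only on their constants, by \cite[Proposition~5.1.3]{BGL}.
\end{proof}

\begin{remark}
Case (B) covers, for instance, $Q=I$ and
\[
b(t,x)=-\frac{x}{(\log(e+|x|^2))^{\nu}}+b_1(t,x),\qquad0\le\nu<1,
\]
where $b_1$ is smooth and $b_1$ and $\nabla_xb_1$ are bounded, with arbitrary bounds. We do not know whether case (B) extends to matrices $Q$ depending on $x$.
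\end{remark}

\section{An example at the threshold}

We show that the strict inequality in \eqref{eq:kappa} is needed. The drift below has, on each of a sequence of scales, a repelling point which moves slowly towards the origin along the trajectories of \eqref{eq:sde}. It keeps a small amount of mass apart from the rest for a long time.

\begin{theorem}\label{thm:ex}
Let $d=1$ and $r_0>0$. There is $b\in C^\infty(\R_+\times\R)$ with
\[
|b(t,x)|\le C(1+|x|),\qquad-C\le D_xb(t,x)\le r_0,\qquad\kappa_*(b)=\frac{r_0}2,
\]
such that $\cA(t)=D_{xx}+b(t,\cdot)D_x$ satisfies Hypotheses~{\rm 2.1} of \cite{LLS}, and its tight evolution system of measures has the following properties.
\begin{enumerate}[\rm (i)]
\item For all $t\ge s\ge0$ and $p\in(1,+\infty)$, the norm of $G(t,s)-m_s$ as an operator from $L^p(\R,\mu_s)$ to $L^p(\R,\mu_t)$ is at least $1$.
\item None of the measures $\mu_s$ satisfies a Poincar\'e inequality.
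\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $b(t,x)$ by $\sqrt{r_0}\,b(r_0t,\sqrt{r_0}\,x)$, we reduce to the case $r_0=1$.

\smallskip
\emph{Step 1: the drift.} For large $x$ the function
\[
k(x)=\frac{\log\log x-2\log\log\log x}{2\log x}
\]
is positive and decreasing, and $xk(x)$ is increasing with bounded derivative. Fix a smooth odd function $h$ with $0\le h'\le C$ and $h(x)=xk(x)$ for large $x$. Let $U(x)=\int_0^xh(y)\,dy$ and $Z=\int_\R e^{-U}dx<+\infty$. For large $R$ we put
\[
N=\log R,\qquad T=N+\sqrt N,\qquad\lambda=k(R)+\frac1N,\qquad z(t)=Re^{\lambda t}.
\]
As $R\to+\infty$ we have $\lambda(T+1)=\frac12\log N-\log\log N+1+o(1)$. Hence $z_1:=z(T+1)$ satisfies
\begin{equation}\label{eq:z1}
z_1\le\frac{3R\sqrt N}{\log N},\qquad U(z_1+1)\le(z_1+1)^2k(R)\le\frac{CR^2}{\log N}.
\end{equation}

Choose smooth functions $\chi,\zeta:\R\to[0,1]$ and $\Theta:\R\to\R_+$ as follows. We require $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,+\infty)$. The function $\zeta$ is nondecreasing, with $\zeta=0$ on $(-\infty,1/4]$ and $\zeta=1$ on $[1/2,+\infty)$. Finally $0\le\Theta'\le1$, $\Theta=0$ on $(-\infty,-1]$, and $\Theta(y)=y$ for $y\ge1$. Define
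\[
w_R(t,x)=\chi(t-T)\,\zeta\Big(\frac{x}{z(t)}\Big)\,\Theta\big((1+\lambda)z(t)-x-h(x)\big).
\]
For large $R$, this function vanishes unless $t\le T+1$ and $z(t)/4\le x\le3z(t)$. By \eqref{eq:z1}, it thus vanishes for $x\notin[R/4,R^2/8]$. On its support we have $0\le w_R\le2z(t)\le8x$. Moreover $-(1+h')\le D_xw_R\le C$, with $C$ independent of $R$. We take a large $R_1$, let $R_{n+1}=R_n^2$, and set
\[
b(t,x)=-h(x)-\sum_{n\ge1}w_{R_n}(t,x).
\]
The terms of the sum are supported in disjoint intervals in $x$. So $b$ is smooth, $|b|\le C(1+|x|)$ and $-C\le D_xb\le1$. We have $xb(t,x)\le-xh(x)$, with equality for $x<0$, and hence $\kappa_*(b)=1/2$. The proof of Proposition~\ref{prop:tools}(i) provides a Lyapunov function and the unique tight evolution system of measures. The other assumptions of \cite{LLS} hold since $Q=1$ and $b$ is smooth with the above bounds.

From now on $R=R_n$ with $n$ large, and $o(\cdot)$ refers to $n\to+\infty$.

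\smallskip
\emph{Step 2: a lower bound for the mass beyond $z_1$.} The function $b_*(x)=\inf_{t\ge T+1}b(t,x)$ is Lipschitz continuous. It satisfies $b_*\le-h$, with equality on $(-\infty,R^2/4]$. The diffusion $Y$ generated by $D_{xx}+b_*D_x$ therefore has an invariant probability measure $\pi$ with density $Z_*^{-1}\exp(\int_0^xb_*)$, where $Z_*\le Z$. Let $Y_0=0$ and drive $Y$ by the Brownian motion in \eqref{eq:sde}. The comparison theorem for one-dimensional equations \cite[Proposition~5.2.18]{KaSh} gives $X^{t,0}_{t-T-1}\ge Y_{t-T-1}$ for $t\ge T+1$. We let $t\to+\infty$ and apply Theorem~\ref{thm:tight}(iii) to both equations. In view of \eqref{eq:z1},
\begin{equation}\label{eq:mass}
\mu_{T+1}([z_1,+\infty))\ge\pi([z_1,z_1+1])\ge Z^{-1}e^{-U(z_1+1)}\ge e^{-o(R^2)}.
\end{equation}

\smallskip
\emph{Step 3: approximate solutions.} Let $\phi$ be the standard Gaussian density and $\Phi$ its distribution function. We use the elementary relations
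\begin{equation}\label{eq:gauss}
\begin{gathered}
\Phi''+y\Phi'=0,\qquad\phi''+y\phi'=-\phi,\\
\phi(y)\le(1+|y|)\Phi(y),\qquad\Phi(1-\Phi)\le2\phi.
\end{gathered}
\end{equation}
For $0\le t\le T+1$ we write $y=x-z(t)$ and $E(t,x)=b(t,x)+\lambda z(t)-y$.

If $-z(t)/2\le y\le\sqrt R$, then $\zeta(x/z(t))=1$, and the argument of $\Theta$ in $w_R$ equals
\[
\lambda z(t)-y-h(x)\ge\lambda z(t)-\sqrt R-k(R)\big(z(t)+\sqrt R\big)\ge\frac RN-2\sqrt R\ge1.
\]
In this range we thus have $E=(1-\chi(t-T))(\lambda z(t)-y-h(x))$. So $E\ge0$ there, and $E=0$ if $t\le T$. For all other $y$ we have $|y|\ge\sqrt R$, whence $|E|\le C(z(t)+|y|)\le Cy^4$. It follows that $(1+|y|)|E|\phi(y)$ is bounded by $\Phi(y)/R$ if $y>\sqrt R$, and by $\ep_R:=e^{-R^2/10}$ if $y<-z(t)/2$. Altogether, for all $x\in\R$,
\begin{align}
-E\phi(y)&\le R^{-1}\Phi(y)+\ep_R,&&0\le t\le T+1,\label{eq:E1}\\
(1+|y|)|E|\phi(y)&\le R^{-1}\Phi(y)+\ep_R,&&0\le t\le T.\label{eq:E2}
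\end{align}

For $F\in\{\Phi,\phi\}$ let $F_t(x)=F(x-z(t))$. Then $\cA(t)F_t-D_tF_t=F''(y)+(y+E)F'(y)$, and It\^o's formula gives
\begin{equation}\label{eq:duh}
G(t,s)F_s-F_t=\int_s^tG(t,r)\big(\cA(r)F_r-D_rF_r\big)\,dr.
\end{equation}
Set $I(t)=m_t(\Phi_t)$ and $J(t)=m_t(\phi_t)$. Integrating \eqref{eq:duh} with respect to $\mu_t$ and using \eqref{eq:gauss}, we see that $I$ and $J$ are absolutely continuous on $[0,T+1]$ and that
\[
I'(t)=-m_t(E\phi_t),\qquad J'(t)=J(t)+m_t(yE\phi_t)\qquad\text{for a.e.\ }t.
\]
By \eqref{eq:E1}, $I'\le I/R+\ep_R$ on $[0,T+1]$. Since $I(T+1)\ge\frac12\mu_{T+1}([z_1,+\infty))$, we infer from \eqref{eq:mass} that
\[
I(t)+R\ep_R\ge e^{-(T+1)/R}I(T+1)\ge e^{-o(R^2)},\qquad0\le t\le T+1.
\]
Hence $\ep_R\le I(t)/R$ on this interval, and \eqref{eq:E2} implies
\begin{equation}\label{eq:err}
m_t\big((1+|y|)|E|\phi_t\big)\le\frac2RI(t),\qquad0\le t\le T.
\end{equation}
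Consequently $I(t)=(1+o(1))I_0$ uniformly on $[0,T]$, where $I_0=I(0)$. We also get $J'\ge J-3I_0/R$ on $[0,T]$, so that $J(t)\le e^{t-T}J(T)+3I_0/R$. By \eqref{eq:gauss} we have $\phi\le(1+R)\Phi+\ep_R$ on $\R$, and thus $J(T)\le2RI_0$. As $Re^{-T}=e^{-\sqrt N}$, we conclude that
\begin{equation}\label{eq:IJ}
I(t)=(1+o(1))I_0,\qquad J(t)=o(I_0)\qquad\text{for each fixed }t\ge0.
\end{equation}
Finally, $I_0\to0$ because $z(0)=R\to+\infty$.

\smallskip
\emph{Step 4: conclusion.} Fix $t\ge s\ge0$ and $p\in(1,+\infty)$. Since $0\le\Phi-\Phi^p\le p\,\Phi(1-\Phi)\le2p\,\phi$, formula \eqref{eq:IJ} shows that
\[
\|\Phi_s\|_{p,s}^p=(1+o(1))I_0,\qquad\|\Phi_t\|_{p,t}^p=(1+o(1))I_0.
\]
The functions $G(t,s)\Phi_s$ and $\Phi_t$ take values in $[0,1]$. So \eqref{eq:duh} and \eqref{eq:err} yield
\[
\|G(t,s)\Phi_s-\Phi_t\|_{p,t}^p\le\|G(t,s)\Phi_s-\Phi_t\|_{1,t}\le\frac2R\int_s^tI(r)\,dr=o(I_0).
\]
Moreover $m_s(\Phi_s)=I(s)=o(I_0^{1/p})$. Therefore
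\[
\lim_{n\to+\infty}\frac{\|G(t,s)\Phi_s-m_s(\Phi_s)\|_{p,t}}{\|\Phi_s\|_{p,s}}=1,
\]
which proves (i). For (ii), note that the variance of $\Phi_s$ with respect to $\mu_s$ is $(1+o(1))I_0$, whereas $m_s(|D_x\Phi_s|^2)\le J(s)=o(I_0)$.
\end{proof}

\begin{remark}
The example carries over to every dimension. With $b$ as in the theorem, take $Q=I$ and the drift $(b(t,x_1),-r_0x_2,\dots,-r_0x_d)$. It satisfies \eqref{eq:r0} and has $\kappa_*=r_0/2$. The tight evolution system is the product of $\mu_t$ with a fixed Gaussian measure, so (i) and (ii) follow by testing with functions of $x_1$.
\end{remark}

\end{document}
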